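\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\w}{\omega}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\uhr}{\mathord{\upharpoonright}}
\newcommand{\sub}{\subseteq}

\title[A short proof of a bound on universally meager sets]
{A short proof of the bound on universally meager sets in the Miller and Goldstern--Judah--Shelah models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E35. Secondary: 03E40, 54A35.}
\keywords{Universally meager set, Miller forcing, strongly proper forcing, countable support iteration.}

\begin{document}

\begin{abstract}
Haberl, Szewczak and Zdomskyy showed that neither the Miller model nor the Goldstern--Judah--Shelah model contains a universally meager set of size $\w_2$. We give a short proof of this result and of their general theorem on countable support iterations. The required master condition is defined by one rule, separately at each coordinate, and is verified by a single induction.
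\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}[\cite{UM1}]
Call $X\sub 2^\w$ \emph{universally meager} when no non-meager subset of $2^\w$ is Borel isomorphic to $X$.
\end{defn}

Several models of $\mathfrak c=\w_2$ are known to have no such set of size $\mathfrak c$, for instance those of Bartoszy\'nski--Shelah~\cite{BS} and Larson--Shelah~\cite{LS}. We consider two models obtained from a model of CH by countable support iterations of length $\w_2$. In the \emph{Miller model} every iterand is the Miller forcing~\cite{Mil}. In the \emph{Goldstern--Judah--Shelah model}~\cite{GJS} every iterand is either the Miller forcing or one of the tree forcings $\mathrm{PT}_H$ recalled in Section~\ref{sec:models}. Our aim is a simpler proof of the following result.

\begin{thm}[{Haberl--Szewczak--Zdomskyy \cite[Theorem~1.2]{HSZ}}]\label{thm:main}
If $X$ is a universally meager set in the Miller model or in the Goldstern--Judah--Shelah model, then $|X|\le\w_1$.
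\end{thm}

We keep the plan of~\cite{HSZ}: pass to an intermediate model, read each later real from the conditions in a countable elementary submodel, and use a theorem of Zakrzewski to keep that real out of $X$. In~\cite{HSZ} this is done with the property $(\dagger)$ of Repov\v s and Zdomskyy~\cite{RZ}. We use Shelah's strong properness~\cite[Chapter~IX]{Sh}, which turns out to be the same property for atomless posets (Section~\ref{sec:comments}). The two long arguments of~\cite{HSZ} are replaced as follows.

\begin{itemize}
\item \emph{The iteration.} The proof in \cite[Section~2]{HSZ} consists of a reformulation of $(\dagger)$, a two-step lemma, and an induction on the length. The last of these contains a recursive construction of conditions and names in quotient forcings, followed by a further induction. Here no coordinate of the master condition depends on the choice of the others. At coordinate $\xi$ we form the greedy descending sequence through the given dense sets, among the conditions not yet ruled out, and protect its $k(\xi)$-th term. The function $k$ is a fixed injection into $\w$, so each term is unprotected only finitely often. This settles all limit stages.
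\item \emph{The application to $X$.} The proof in \cite[Section~3]{HSZ} reflects three properties of $X$, compares a Polish space in two models, and recursively builds a point of that space from a tree of regressive maps. Here topology occurs in only one ZFC lemma, about countable posets. We reflect a single function and apply the lemma directly to the trace of the generic filter.
\end{itemize}
One fusion argument then covers both kinds of iterands. We quote only textbook facts about proper forcing and Zakrzewski's characterization (Lemma~\ref{lem:Z}), which serves as the working definition in~\cite{HSZ}. No result proved in \cite{HSZ} or \cite{RZ} is used.

The statement of the iteration theorem is not new: it goes back to Shelah, and for $(\dagger)$ it is \cite[Theorem~2.5]{HSZ}. We have not seen the greedy proof elsewhere. It does share two devices with older arguments, namely names for conditions of the submodel, as in the usual proof that properness is preserved~\cite{Abr,Gol}, and an $\w$-enumeration of the support, as in the fusion of Baumgartner and Laver~\cite{BL}. Reflecting a function that chooses witnesses is standard; Goto \cite[Theorem~3.3]{Goto} does the same for universally null sets.

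\section{Strong properness}

Smaller conditions are stronger, and $\perp$ denotes incompatibility. The next notion is Shelah's, and differs from Mitchell's notion of the same name.

\begin{defn}[{\cite[Chapter~IX]{Sh}}]\label{def:sp}
A forcing $\IP$ is \emph{strongly proper} if the following holds for all large enough $\theta$. Let $M\prec H(\theta)$ be countable with $\IP\in M$, let $p\in\IP\cap M$, and let $\cD$ be a countable family of dense subsets of $\IP\cap M$. Then some $q\le p$ forces that the generic filter meets every member of $\cD$.
\end{defn}

\begin{rem}\label{rem:sp}
The members of $\cD$ need not lie in $M$. By adding the sets $D\cap M$ for all dense $D\in M$, we can make $q$ an $(M,\IP)$-generic condition. In particular, $\IP$ is proper. It is also enough that the members of $\cD$ be dense below $p$ in $\IP\cap M$: add to each of them the conditions of $\IP\cap M$ incompatible with $p$.
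\end{rem}

Let $\IP$ be the limit of a countable support iteration $\langle\IP_\xi,\dot\IQ_\xi:\xi<\gamma\rangle$. We regard the iteration as part of the structure of $\IP$, so that submodels containing $\IP$ contain it. A generic filter $G\sub\IP$ induces generic filters $G_\xi\sub\IP_\xi$ and $G(\xi)\sub\IQ_\xi$. In $V[G_\xi]$ we write $s(\xi)$ also for the value of the name $s(\xi)$. Recall that for $s\in\IP$ and $\lambda\le\gamma$,
\begin{equation}\label{eq:gen}
s\uhr\lambda\in G_\lambda\iff s(\xi)\in G(\xi)\text{ for all }\xi<\lambda .
\end{equation}

\begin{thm}\label{thm:it}
If each $\dot\IQ_\xi$ is forced to be strongly proper, then $\IP$ is strongly proper.
\end{thm}

\begin{proof}
Fix $M,p,\cD$ as in Definition~\ref{def:sp} and put $A:=\IP\cap M$. The support of each member of $A$ is a subset of $M$. For $\xi\in M\cap(\gamma+1)$ define, in $V[G_\xi]$,
\[
A_\xi:=\{s\in A: s\uhr\xi\in G_\xi\}.
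\]
These sets are upward closed in $A$, and they decrease from $A_0=A$ to $A_\gamma=G\cap M$. Call $\xi$ \emph{good} if $A_\xi$ contains $p$ and meets every member of $\cD$. It suffices to find $q$ forcing that $\gamma$ is good, since such a $q$ is compatible with $p$.

\smallskip
\emph{Enlarging $\cD$.} We may assume that
\begin{equation}\label{eq:dense}
\text{if $\xi$ is good and $D\in\cD$, then $D\cap A_\xi$ is dense in $A_\xi$.}
\end{equation}
Indeed, for $D\in\cD$, $t\in A$ and $\xi\in M\cap(\gamma+1)$ consider
\[
E:=\{r\in A: r\uhr\xi\perp t\uhr\xi,\text{ or }r\uhr\xi=s\uhr\xi\text{ for some }s\in D\text{ with }s\le t\}.
\]
This set is dense in $A$. For if $r\in A$ and $r\uhr\xi$ is compatible with $t\uhr\xi$, take a common extension $u\in\IP_\xi\cap M$ and then $s\in D$ below $u^\frown t\uhr[\xi,\gamma)$. The condition $(s\uhr\xi)^\frown r\uhr[\xi,\gamma)$ extends $r$ and lies in $E$. Close $\cD$ under these countably many operations $D\mapsto E$. Now if $\xi$ is good and $t\in A_\xi$, there is $r\in E\cap A_\xi$. Both $r\uhr\xi$ and $t\uhr\xi$ lie in $G_\xi$, so the second alternative holds and gives $s\in D\cap A_\xi$ below $t$.

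\smallskip
\emph{The condition.} In $V$, fix an enumeration $\cD=\{D_n:n\in\w\}$, a well-ordering of $A$, and an injection $k\colon M\cap\gamma\to\w$. Let $\xi\in M\cap\gamma$, work in $V[G_\xi]$, and suppose that $\xi$ is good. By \eqref{eq:dense} we can form the \emph{greedy sequence}
\[
p\ge p^\xi_0\ge p^\xi_1\ge\cdots,
\]
where $p^\xi_n$ is the first member of $D_n\cap A_\xi$ that extends the preceding term. Every element of $\IQ_\xi\cap M[G_\xi]$ equals $t(\xi)$ for some $t\in A$ that is trivial off $\xi$, and any such $t$ is in $A_\xi$. So \eqref{eq:dense} also shows that the sets
\[
D_n(\xi):=\{s(\xi):s\in D_n\cap A_\xi\}
\]
are dense in $\IQ_\xi\cap M[G_\xi]$. Strong properness, applied to $M[G_\xi]$, gives
\begin{equation}\label{eq:q}
q(\xi)\le p^\xi_{k(\xi)}(\xi)\quad\text{forcing that $G(\xi)$ meets every $D_n(\xi)$.}
\end{equation}
If $\xi$ is not good, or $\xi\notin M$, let $q(\xi)$ be trivial. Taking a $\IP_\xi$-name for each $q(\xi)$, we obtain $q\in\IP$ with support contained in $M$.

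\smallskip
\emph{Verification.} Let $G\ni q$ be generic. We show by induction that every $\lambda\in M\cap(\gamma+1)$ is good. This is clear for $\lambda=0$. For $\lambda=\xi+1$ it follows from \eqref{eq:gen} and \eqref{eq:q}, as $\xi$ is good and $q(\xi)\le p(\xi)$.

Let $\lambda$ be a limit ordinal and fix $n$. Since $k$ is injective and $M\cap\lambda$ has no maximum, there is $\alpha\in M\cap\lambda$ such that $k(\xi)\ge n$ for all $\xi\in M\cap[\alpha,\lambda)$. The condition $s:=p^\alpha_n$ lies in $D_n$ and extends $p$, so it is enough to prove $s\in A_\lambda$. Otherwise, by \eqref{eq:gen}, there is a least $\xi<\lambda$ with $s(\xi)\notin G(\xi)$. Then $\xi\in M\cap[\alpha,\lambda)$ and $s\in A_\xi$. Thus $p^\alpha_0,\dots,p^\alpha_n$, which were the first available choices in $A_\alpha$, all belong to its subset $A_\xi$. They are therefore the first available choices there too, and $p^\xi_n=s$. Hence
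\[
q(\xi)\le p^\xi_{k(\xi)}(\xi)\le p^\xi_n(\xi)=s(\xi),
\]
which puts $s(\xi)$ in $G(\xi)$, a contradiction.
\end{proof}

\section{Strong properness and universally meager sets}

\begin{lem}[{Zakrzewski \cite[Theorem~1.1]{UM2}}]\label{lem:Z}
Let $X\sub2^\w$ be universally meager and $Y$ a Polish space. If $f\colon Y\to2^\w$ is continuous and is constant on no nonempty open set, then $f^{-1}[X]$ is meager in $Y$.
\end{lem}

A \emph{labelled poset} is a countably infinite preordered set $A$ with a map $e\colon A\to2^{<\w}$ such that $a\le b$ implies $e(a)\supseteq e(b)$, and every element has two extensions with incomparable labels.

\begin{lem}\label{lem:label}
Let $X\sub2^\w$ be universally meager and $(A,e)$ a labelled poset. There is a countable family $\cD$ of dense subsets of $A$ such that $\bigcup e[g]\in2^\w\setminus X$ for every filter $g$ on $A$ meeting all members of $\cD$.
\end{lem}

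\begin{proof}
Start with the dense sets $\{a:|e(a)|\ge n\}$ for $n\in\w$ and $\{a:a\le b\text{ or }a\perp b\}$ for $b\in A$. The filters meeting all of them form a $G_\delta$ subset $Y$ of $2^A$, hence a Polish space. The open sets $[a]:=\{g\in Y:a\in g\}$ are nonempty. They form a base, because each $g\in Y$ is directed and omits $b$ only if it contains some $a\perp b$. The map $f(g):=\bigcup e[g]$ from $Y$ to $2^\w$ is continuous and is constant on no $[a]$. By Lemma~\ref{lem:Z} there are dense open sets $O_n\sub Y$ with $f[\bigcap_nO_n]\cap X=\emptyset$. Complete the family by adding the dense sets $\{a:[a]\sub O_n\}$ for $n\in\w$.
\end{proof}

For the rest of this section, $V$ satisfies CH and $G$ is generic for a countable support iteration $\langle\IP_\xi,\dot\IQ_\xi:\xi<\w_2\rangle$ of proper forcings, each forced to have size at most $\w_1$. We need the usual properties of such iterations; see \cite[Chapter~III]{Sh} and \cite{Abr,Gol}.

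\begin{fact}\label{fact}
The forcing $\IP_{\w_2}$ is proper and $\w_2$-cc. For each $\delta<\w_2$, the model $V[G_\delta]$ satisfies CH, and $V[G]$ is its extension by the countable support iteration of the remaining iterands. If $\operatorname{cf}(\delta)=\w_1$, then each real of $V[G_\delta]$ lies in $V[G_\alpha]$ for some $\alpha<\delta$.
\end{fact}

The following consequence is well known.

\begin{lem}\label{lem:refl}
For every $w\colon2^\w\to2^\w$ in $V[G]$ there is $\delta<\w_2$ such that $w\uhr V[G_\delta]\in V[G_\delta]$.
\end{lem}

\begin{proof}
Fix a name for $w$. For each $\alpha<\w_2$, the restriction $w\uhr V[G_\alpha]$ is forced to consist of $\w_1$ pairs of reals, and so to be coded by a subset of $\w_1$. By the chain condition we can choose, in $V$, ordinals $h(\alpha)<\w_2$ and $\IP_{h(\alpha)}$-names for these restrictions. Let $\delta<\w_2$ have cofinality $\w_1$ and be closed under $h$. Then $w\uhr V[G_\delta]=\bigcup_{\alpha<\delta}w\uhr V[G_\alpha]$ is computed from $G_\delta$ and the chosen sequence of names.
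\end{proof}

\begin{thm}\label{thm:general}
Suppose in addition that each $\dot\IQ_\xi$ is forced to be strongly proper. Then every universally meager set $X\sub2^\w$ of $V[G]$ is contained in $V[G_\delta]$ for some $\delta<\w_2$. In particular, $|X|\le\w_1$.
\end{thm}

\begin{proof}
In $V[G]$, choose for each labelled poset $L$ with underlying set $\w$ a sequence $w(L)$ enumerating a family given by Lemma~\ref{lem:label}. Both $L$ and $w(L)$ are coded by reals, so Lemma~\ref{lem:refl} gives a model $W=V[G_\delta]$ with $w\uhr W\in W$. By Fact~\ref{fact} and Theorem~\ref{thm:it}, we have $V[G]=W[K]$, where $K$ is generic over $W$ for a forcing $\IP$ that is strongly proper in $W$.

Let $x\in2^\w\setminus W$. We show that $x\notin X$. Fix a $\IP$-name $\tau$ for $x$ and $r\in K$ forcing $\tau\in2^\w\setminus W$.

Work in $W$. Given $p\le r$, take a countable $M\prec H(\theta)$ containing $\IP,p,\tau$, and let $A:=\{s\in\IP\cap M:s\le p\}$. No $s\in A$ decides all of $\tau$, so there is a longest $e(s)\in2^{<\w}$ with $s\Vdash e(s)\sub\tau$. By elementarity, $s$ has two extensions in $A$ deciding the next digit differently. Thus $(A,e)$ is a labelled poset. Take a copy $L$ of it on $\w$, and transfer $w(L)$ to a family $\cD$ of dense subsets of $A$. By Remark~\ref{rem:sp}, some $(M,\IP)$-generic $q_p\le p$ forces that the generic filter meets every member of $\cD$.

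Since $w\uhr W\in W$, these choices can be made in $W$ for all $p\le r$ at once. The set $\{q_p:p\le r\}$ is dense below $r$, so $q_p\in K$ for some $p$. For this $p$, the set $g:=K\cap A$ is a filter on $A$, because $q_p$ is $(M,\IP)$-generic, and it meets every member of $\cD$. By the choice of $w$ in $V[G]$, we get $\bigcup e[g]\in2^\w\setminus X$. But $e(s)\sub x$ for all $s\in g$, so this real is $x$.
\end{proof}

\section{The Miller and Goldstern--Judah--Shelah models}\label{sec:models}

Conditions of both forcings below are nonempty trees $T\sub\w^{<\w}$ in which each node extends to a splitting node, ordered by inclusion. In the \emph{Miller forcing}, nodes are increasing sequences and splitting nodes have infinitely many immediate successors. In $\mathrm{PT}_H$, where each $H(n)\sub\w$ is finite with at least two elements, nodes $t$ satisfy $t(n)\in H(n)$ for $n<|t|$, and a splitting node $t$ has all the successors $t^\frown i$ with $i\in H(|t|)$. The \emph{stem} of $T$ is its first splitting node, and $T_t$ is the tree of all nodes of $T$ comparable with $t$.

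The next proof is the usual fusion; compare \cite[Lemma~2.5]{RZ} and \cite[Lemma~4.3]{HSZ}.

\begin{lem}\label{lem:trees}
The Miller forcing and all forcings $\mathrm{PT}_H$ are strongly proper.
\end{lem}

\begin{proof}
Let $M$, $p$ and $\cD=\{D_n:n\in\w\}$ be given, and put $F_0:=\{p\}$. Suppose that $F_n\sub M$ is defined. For each $T\in F_n$ and each immediate successor $t$ of its stem, choose one member of $D_n$ below $T_t\in M$. Let $F_{n+1}$ consist of the chosen trees.

Let $q$ be the set of initial segments of the stems of the trees in $\bigcup_nF_n$. The stems of the members of $F_n$ form the $n$-th splitting level of $q$. If $s$ is the stem of $T\in F_n$, then $q_s\sub T$, and $s$ has the same immediate successors in $q$ as in $T$. Hence $q$ is a condition below $p$. For each $n$, every $r\le q$ contains the stem $s$ of some $T\in F_{n+1}$, and then $r_s\le T\in D_n$. So $q$ forces that the generic filter meets $D_n$.
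\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both models the iterands are strongly proper by Lemma~\ref{lem:trees}. Each has size continuum in its own intermediate model, and this is $\w_1$ by induction, since CH persists at stages below $\w_2$. Theorem~\ref{thm:general} applies.
\end{proof}

\section{Comments}\label{sec:comments}

\subsection*{On property $(\dagger)$}
In $(\dagger)$, the family $\cD$ of Definition~\ref{def:sp} is replaced by countably many maps $\varphi\colon\IP\cap M\to\IP\cap M$ with $\varphi(s)\le s$ for all $s$. One asks for an $(M,\IP)$-generic $q\le p$ forcing that the generic filter has infinite intersection with the range of each map.

Every dense subset of $\IP\cap M$ contains the range of such a map, so $(\dagger)$ implies strong properness. Theorem~\ref{thm:general} therefore includes the general result \cite[Theorem~3.3]{HSZ} on iterations of forcings with $(\dagger)$. Conversely, the range of such a map is dense, and in an atomless poset it stays dense after finitely many elements are removed. Applying strong properness to all cofinite subsets of the ranges gives $(\dagger)$. So the two properties agree for atomless forcings.

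\end{document}
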